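\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\zs}{\zeta^{\sharp,\fm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\title{Unramified Euler sums and Galois descents: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
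We give short proofs of two results from C. Glanois's thesis: the main theorem on
Galois descents for $N=2,3,4,6,8$, and the basis of motivic multiple zeta values
made of unramified Euler $\sharp$ sums. The Galois action is computed on paths, and
the combinatorial formula for the coaction is not used. For the $\sharp$ sums,
stability under this action comes from the symmetry $t\mapsto 1/t$ alone. For the
descents, all depths and levels are handled by one explicit product modulo $2$ or $3$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\xi=e^{2\pi i/N}$, $\cO_N=\Z[\xi]$ and $\omega_z=dt/(t-z)$. The motivic multiple
zeta values relative to $\mu_N$ (MMZV) of depth $p$ and weight $\sum x_j$ are the
regularized motivic iterated integrals
\[
\zeta^{\fm}\binom{x_1,\dots,x_p}{\epsilon_1,\dots,\epsilon_p}
=(-1)^pI^{\fm}\big(0;\omega_{\eta_1}\omega_0^{x_1-1}\cdots
\omega_{\eta_p}\omega_0^{x_p-1};1\big),\qquad \eta_j=(\epsilon_j\cdots\epsilon_p)^{-1}.
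\]
They are periods of mixed Tate motives over $\cO_N[1/N]$. A descent problem asks which
of their linear combinations already come from a smaller ring. Glanois's thesis
\cite{Gl1} gives two unconditional answers: an explicit family of Euler sums which
descend to $\Z$, and a general descent theorem for five values of $N$. The thesis
calls the second its main theorem. We prove both.

\medskip\noindent\texttt{Notations:} For a ring $\cO$ of $S$-integers of a number field in
$\mathbb{C}$, let $\cH(\cO)$ be the graded ring of effective motivic periods of
$\MT(\cO)$. If $\cO\subset\Q$ we keep only those fixed by the real Frobenius. With
$\LL=(2\pi i)^{\fm}$, put $R=\Q[\LL^2]$ if $\cO\subset\Q$ and $R=\Q[\LL]$ otherwise.
Let $X(\cO)=\{r\ge1: K_{2r-1}(\cO)\otimes\Q\neq0\}$.

\subsection{Results}

\paragraph{Euler $\sharp$ sums.}
For nonzero integers $n_j$, put $\eta_j=\operatorname{sign}(n_j\cdots n_p)$,
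$\omega^\sharp_{\pm1}=2\omega_{\pm1}-\omega_0$, and
\[
\zs(n_1,\dots,n_p)=(-1)^pI^{\fm}\big(0;\,2\omega_{\eta_1}\,\omega_0^{|n_1|-1}\,
\omega^\sharp_{\eta_2}\,\omega_0^{|n_2|-1}\cdots\omega^\sharp_{\eta_p}\,\omega_0^{|n_p|-1};1\big).
\]

\begin{theoA}[{\cite[Theorems 4.3.1, 4.3.2]{Gl1}}]\leavevmode
\begin{itemize}
\item[(i)] If each $n_j$ is positive odd or negative even, then
$\zs(n_1,\dots,n_p)\in\cH(\Z)$.
\item[(ii)] A graded basis $\cB^\sharp$ of $\cH(\Z)$ is formed by $1$, the
$\zs(-2k)$ with $k\ge1$, and the
\[
\zs(2k+1,\,2m_1+1,\dots,2m_{p-1}+1,\,-2m_p),\qquad p\geq1,\ k\ge0,\ m_j\ge1 .
\]
\end{itemize}
\end{theoA}

Brown's theorem \cite{Br1} identifies $\cH(\Z)$ with the space of MMZV for $N=1$. As
in \cite{Gl1}, it serves only to translate Theorem A into that language.

\paragraph{Galois descents.}
Fix a line of the following table and a ring $\cO'$ on that line. Write
$\cH=\cH(\cO)$, $X=X(\cO)$ and $X'=X(\cO')$.
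\[
\begin{array}{c|c|c|c|c|l}
N&\cO&P&E&X&\cO'\\ \hline
2&\Z[1/2]&2&\{1\}&r\text{ odd}&\Z\\
3&\cO_3[1/3]&3&\{1\}&r\ge1&\Z,\ \Z[1/3],\ \cO_3\\
4&\cO_4[1/2]&2&\{1\}&r\ge1&\Z,\ \Z[1/2],\ \cO_4\\
6&\cO_6&3&\{1\}&r\ge2&\Z\\
8&\cO_8[1/2]&2&\{\pm1\}&r\ge1&\Z,\ \Z[1/2],\ \cO_4[1/2]
\end{array}
\]
For $N=6$, MMZV means one of the unramified integrals whose $\eta_j$ lie all in
$\{1,\xi\}$ or all in $\{1,\xi^{-1}\}$. The \emph{depth filtration}
$\cF^{\fD}_p\cH$ is the $R$-span of the MMZV of depth at most $p$. The descent to
$\cO'$ defines the \emph{motivic level} filtration $\cF_i\cH$, recalled in \S2.1. We
put $\cH^{\ge i}=\cH/\cF_{i-1}\cH$, with $\cF_i=0$ for $i<0$. Consider the family
\[
\cB=\Big\{\LL^s\,\zeta^{\fm}\binom{x_1,\dots,x_{p-1},x_p}
{\epsilon_1,\dots,\epsilon_{p-1},\epsilon_p\xi}\ :\ \LL^s\in R,\ p\ge0,\ x_j\in X,\ \epsilon_j\in E\Big\}.
\]
The \emph{level} of such an element is the number of indices $j$ for which
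$x_j\notin X'$ or $\epsilon_j=-1$. Let $\cB_{n,p,i}$ be the part of weight $n$, depth
$p$ and level $i$, and let $\Z_{(P)}$ be the ring of rationals with denominator prime
to $P$.

\begin{theoB}[{\cite[Theorem 5.2.4]{Gl1}}] For all $n,p,i\geq0$:
\begin{itemize}
\item[(i)] $\cB_{n,\le p,\ge i}$, $\cB_{n,p,\ge i}$ and $\cB_{n,\cdot,\ge i}$ are bases of
$\cF^{\fD}_p\cH_n^{\ge i}$, $\gr^{\fD}_p\cH_n^{\ge i}$ and $\cH_n^{\ge i}$ respectively.
\item[(ii)] In $\gr^{\fD}_p\cH^{\ge i}_n$, every MMZV of weight $n$ and depth $p$ is a
$\Z_{(P)}$-linear combination of $\cB_{n,p,\ge i}$.
\item[(iii)] For $p\ge1$, the generators $\sigma$ of the motivic Lie algebra (\S2.1, \S4.1),
of weights $|\sigma|$, induce a bijection
\[
\gr^{\fD}_p\cH_n^{\ge i}\longrightarrow
\bigoplus_{\sigma\text{ marked}}\gr^{\fD}_{p-1}\cH^{\ge i-1}_{n-|\sigma|}\ \oplus
\bigoplus_{\sigma\text{ unmarked}}\gr^{\fD}_{p-1}\cH^{\ge i}_{n-|\sigma|}.
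\]
\item[(iv)] The span of $\cB_{n,\cdot,\ge i+1}$ splits the sequence
$0\to\cF_i\cH_n\to\cH_n\to\cH_n^{\ge i+1}\to0$. For $Z\in\cB_{n,p,\le i}$ there is a unique
$cl(Z)\in\langle\cB_{n,\le p,\ge i+1}\rangle_\Q$ with $Z+cl(Z)\in\cF_i\cH_n$. As $p$ and
$Z$ vary, these elements form a basis of $\cF_i\cH_n$. Those with $Z$ of level $i$ form a
basis of $\cF_i\cH_n/\cF_{i-1}\cH_n$.
\end{itemize}
\end{theoB}

\noindent\texttt{Nota Bene:} For $N=6$ a restriction on the $\eta_j$ is necessary in (ii).
Indeed the distribution relation gives
$\zeta^{\fm}\binom{2}{\xi^2}\equiv\frac23\zeta^{\fm}\binom{2}{\xi}$ modulo $\Q\LL^2$.

\medskip\noindent\textsc{Remarks:}
\begin{itemize}
\item[$\cdot$] The proof of Theorem A in \cite{Gl1,Gl3} derives a hybrid relation from the
octagon equation, combines it with the shuffle and stuffle antipodes, and then cancels
the terms of the coaction case by case. The parity argument of Lemma \ref{stable} replaces
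all of this. The invariance of the path from $1$ to $-1$ under inversion, which we use,
appears in \cite{Gl1} as the rule \textsc{Sign}. The $2$-adic triangularity in \S3.2
follows the strategy of Brown \cite{Br1} and Glanois.
\item[$\cdot$] For convergent real sums, Theorem A(i) also follows from Zhao's formula
\cite{Zh}. Hirose and Sato \cite{HS} prove that formula with iterated beta integrals, and
they encode the $\sharp$ sums by sequences of signs, as our good words do. These analytic
results are not used here.
\item[$\cdot$] For $i=0$, Theorem B(i) is essentially Deligne's theorem \cite{De}; see
\cite{Hi} for higher powers of $2$ and $3$. The idea that the Galois action becomes a
concatenation modulo $P$ is Deligne's. The proof in \cite{Gl1,Gl2} applies it to an
explicit formula for the depth-graded coaction, inside a recursion on weight, depth and
level in which terms of too low a level must be expanded again. We write down the whole
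matrix at once, and every level is a principal submatrix. For $N=8$ we add a classical
fact on Reed--Muller codes \cite[Ch.~13]{MS}, with its proof.
\end{itemize}

\paragraph{Contents.}
Section 2 states the standard facts we need. Sections 3 and 4 prove Theorems A and B, and
are independent of each other. No result proved in \cite{Gl1,Gl2,Gl3} is used. We do not
discuss the conditional theorem of the thesis on the Hoffman $\star$ family.

\section{Background}

\subsection{Mixed Tate motives and motivic level}

We use the following structure theorem (\cite[\S\S1--2]{DG}, \cite[\S2]{Br2}). The graded
Lie algebra $\fu$ of the unipotent Galois group of $\MT(\cO)$ is free, and the weight $r$
part $\fu^{ab}_r$ of its abelianization is dual to
$\operatorname{Ext}^1(\Q(0),\Q(r))=K_{2r-1}(\cO)\otimes\Q$. For the rings in the table
this group has dimension $|E|$ if $r\in X$, and the group for $\cO'$ has dimension $1$ if
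$r\in X'$. Also $X(\Z)=\{3,5,7,\dots\}$.

Any homogeneous lift of a basis of $\fu^{ab}$ freely generates the enveloping algebra $U$.
The ring $\cH(\cO)$ is a right $U$-module, non-canonically isomorphic to $U^\vee\otimes R$.
In other words, it has a homogeneous $R$-basis $(u^\vee)$, indexed by the monomials $u$ in
the generators, on which a generator $\sigma$ acts $R$-linearly by
\begin{equation}\label{dual}
u^\vee\cdot\sigma=v^\vee\ \text{ if }u=\sigma v,\qquad u^\vee\cdot\sigma=0\ \text{ otherwise}.
\end{equation}

Let $\cO'\subset\cO$. The rational $K$-groups of $\cO'$ inject into those of $\cO$, so
$U\to U'$ is onto. Let $J$ be its kernel. The motivic level is
\[
\cF_i\cH(\cO)=\{h\in\cH(\cO):h\cdot J^{i+1}=0\}.
\]
Take a homogeneous basis of $\fu^{ab}$ containing a basis of
$\ker(\fu^{ab}\to\fu'^{ab})$. Since $[\fu,\fu]\to[\fu',\fu']$ is onto, the latter lifts to
$\ker(\fu\to\fu')$. Call these lifts the \emph{marked} generators. The other generators map
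to free generators of $\fu'$, so the marked ones generate $J$. Hence
\begin{equation}\label{level}
\cF_i\cH(\cO)\text{ is the $R$-span of the $u^\vee$ with at most $i$ marked letters in $u$},
\end{equation}
which is the filtration of \cite[\S5.2.2]{Gl1}. Finally
\begin{equation}\label{zero}
\cF_0\cH(\cO)=R\cdot\cH(\cO'),
\end{equation}
because the right side is contained in the left, and both have the Hilbert series of
$U'^\vee\otimes R$.

\subsection{Motivic fundamental groupoid}

Let $A=\Q\langle e_0,(e_\eta)_{\eta\in\mu_N}\rangle$ and $e_\infty=-e_0-\sum_\eta e_\eta$.
The depth of a word is its number of letters other than $e_0$. Let
\[
\Phi=\sum I^{\fm}(0;\omega_{z_1}\cdots\omega_{z_n};1)\,e_{z_1}\cdots e_{z_n},
\]
with coefficients in $\cH(\cO_N[1/N])$. Its part of depth $0$ is $1$.

By \cite[\S5]{DG}, the fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$, with tangential
base points at $\{0,\infty\}\cup\mu_N$, is mixed Tate over $\cO_N[1/N]$. Its composition,
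local monodromies and dihedral symmetry are motivic. Thus each $\sigma\in\fu$ of weight $r$
gives operators $\sigma_{xy}$ of degree $r$ on $A$, for $x,y\in\{0,\infty\}\cup\mu_N$, with
\begin{equation}\label{groupoid}
\sigma_{xz}(vw)=\sigma_{xy}(v)\,w+v\,\sigma_{yz}(w),\qquad \sigma_{xx}(e_x)=0,\qquad
g\circ\sigma_{xy}=\sigma_{g(x)g(y)}\circ g .
\end{equation}
Here $g$ is any map $t\mapsto\eta t^{\pm1}$ with $\eta\in\mu_N$, acting on $A$ by
$e_x\mapsto e_{g(x)}$. The rule $\sigma w=\sigma_{01}(w)$ makes $A$ a left $U$-module. For
every homogeneous linear form $f$ on $A$,
\begin{equation}\label{equiv}
f(\Phi)\cdot u=f(u\Phi)\qquad(u\in U),
\end{equation}
where on the right $u$ acts on the words only.

Put $\varphi_{xy}=\sigma_{xy}(1)$. The first two rules in \eqref{groupoid} show that
$\sigma_{xx}$ is a derivation, and that
\begin{equation}\label{ihara}
\varphi_{xz}=\varphi_{xy}+\varphi_{yz},\qquad \sigma_{xx}(e_y)=[\varphi_{xy},e_y],\qquad
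\sigma w=\sigma_{00}(w)+w\varphi_{01}=\varphi_{01}w+\sigma_{11}(w).
\end{equation}
In particular $U$ preserves $e_0A$ and each ideal $Ae_\eta A$.

\subsection{Depth $1$}

For $\sigma$ of weight $r$ and $\eta\in\mu_N$, modulo words of depth at least $2$,
\begin{equation}\label{alpha}
\varphi_{0\eta}\equiv\sum_{\theta\in\mu_N}\alpha_\theta(\sigma)\,\ad(e_0)^{r-1}(e_{\eta\theta}).
\end{equation}
The linear form $\alpha_\theta$ on $\fu_r^{ab}$ is, up to sign, the extension class of the
polylogarithm $\mathrm{Li}_r(\theta^{-1})$. For our values of $N$, these classes span
$(\fu_r^{ab})^\vee$. They satisfy $\alpha_1=0$ if $r=1$, and
\begin{equation}\label{distr}
\alpha_{\eta^{-1}}=(-1)^{r-1}\alpha_\eta,\qquad
\alpha_{\eta^d}=d^{r-1}\sum_{\theta\in\mu_d}\alpha_{\theta\eta}
\quad\big(d\mid N,\ (r,\eta^d)\ne(1,1)\big).
\end{equation}
See \cite[Theorem 6.8]{DG}. By \eqref{ihara} and \eqref{alpha}, $\sigma$ raises the depth by
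at least $1$.

\section{Euler $\sharp$ sums}

In this section $N=2$. We change letters:
\[
a=\tfrac12e_1,\qquad b=\tfrac12e_{-1},\qquad c=\tfrac12(e_0-e_\infty)=e_0+a+b .
\]
The inversion $\iota:t\mapsto1/t$ fixes $a$ and $b$, and sends $c$ to $-c$. Moreover
\[
e_0\omega_0+e_1\omega_1+e_{-1}\omega_{-1}=a\,\omega_1^\sharp+b\,\omega_{-1}^\sharp+c\,\omega_0
\equiv a\cdot2\omega_1+b\cdot2\omega_{-1}\pmod{e_0}.
\]
The words in $a,b,c$ which do not begin with $c$ form a basis of $A/e_0A$. By the last
display, in this basis
\begin{equation}\label{coef}
\text{the coefficient of }z_1c^{|n_1|-1}\cdots z_pc^{|n_p|-1}\text{ in }\Phi\text{ is }
(-1)^p\zs(n_1,\dots,n_p),
\end{equation}
where $z_j=a$ if $\eta_j=1$ and $z_j=b$ if $\eta_j=-1$.

\subsection{Stability and ramification}

Call a word $w$ \emph{good} if any two letters of $wa$ other than $c$ are equal exactly when
an even number of letters $c$ lies between them. Otherwise call it \emph{bad}. It is enough
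to test consecutive such letters. So the word in \eqref{coef} is good exactly when each
$n_j$ is positive odd or negative even. Let $I$ be the span of the bad words. It is a left
ideal.

\begin{lemm}\label{stable}
The subspace $I$ is stable under $U$, and elements of weight $1$ map $A$ into $I$.
\end{lemm}

\begin{proof}
Since $\iota$ fixes the points $1$ and $-1$, it commutes with $\sigma_{11}$ and fixes
$\varphi_{1,-1}$. Therefore
\[
\sigma_{11}(a)=0,\qquad \sigma_{11}(b)=[\varphi_{1,-1},b]\ \text{ with $\varphi_{1,-1}$ even in $c$},
\qquad \sigma_{11}(c)\text{ is odd in }c .
\]
Each word of $\sigma_{11}(w)$ thus arises from $w$ by inserting a word even in $c$, or by
replacing one $c$ by a word odd in $c$. The letters $a,b$ of $wa$ survive, and the parity of
the number of $c$ between any two of them is unchanged. So bad words stay bad, and
$\sigma w=\varphi_{01}w+\sigma_{11}(w)$ lies in $I$ whenever $w$ does.

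In weight $1$ we may assume $\varphi_{01}=b$ and $\varphi_{0,-1}=a$, by \eqref{alpha}. Then
$\sigma_{00}(a)=[b,a]$, $\sigma_{00}(b)=[a,b]$ and $\sigma_{00}(c)=0$. Every word of
$(\sigma w)a=\sigma_{00}(w)a+wba$ contains $ab$ or $ba$, so $\sigma w\in I$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Let $V=A/(e_0A+I)$. If $cw$ is bad, then so are $aw$ and $bw$, and $cw\equiv aw+bw$ modulo
$e_0A$. Hence the good words not beginning with $c$ form a basis of $V$. By \eqref{coef},
the coordinates of $\Phi$ in $V$ are, up to sign, the sums in the theorem.

By Lemma \ref{stable}, $V$ is a $U$-module killed by the generator of weight $1$. This is
the only marked generator for $\Z\subset\Z[1/2]$. By \eqref{equiv} the coordinates of $\Phi$
are killed by $J$, and by \eqref{zero} they lie in $\cH(\Z)$.
\end{proof}

\subsection{The basis}

Now put $a=0$, that is, divide by the stable ideal $AaA$. Then $e_0=c-b$ and
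$e_\infty=-c-b$. In the resulting quotient $W$ of $V$, an initial $c$ may be replaced by
$b$. A basis of $W$ consists of $1$, of \emph{rank} $0$, and of the words
\[
bc^{2k_0}\cdots bc^{2k_{p-1}}\,bc^{2k_p+1}\qquad(k_j\ge0),
\]
of rank $p\geq 0$. A word with $q$ letters $b$ is either zero in $W$ or a basis word of rank
$q-1$ or $q$. Let $\Lambda_p$ be the $\Z_{(2)}$-span of the basis words of rank $p$, and let
$W_p$ be the $\Q$-span of those of rank at least $p$.

For $m\ge1$ we have $\alpha_1=\lambda\alpha_{-1}$ in weight $2m+1$ by \eqref{distr}, where
$\lambda=2^{2m}/(1-2^{2m})$. So there is $\tau_m\in\fu$ of weight $2m+1$ with
$\alpha_{-1}(\tau_m)=-1/(4m)$. Put
\[
Q_m=\sum_{i\text{ odd}}\frac1i\binom{2m-1}{i-1}\,c^ibc^{2m-i}
=cbc^{2m-1}+\cdots\ \in\Z_{(2)}\langle b,c\rangle .
\]

\begin{lemm}\label{mult}
If $w$ is a basis word of rank $p$, then $\tau_mw\in wQ_m+2\Lambda_{p+1}+W_{p+2}$.
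\end{lemm}

\begin{proof}
Write $\sigma=\tau_m$, $\varphi=\varphi_{01}$ and $\varphi'=\varphi_{0,-1}$. Denote by
$\varphi_q$ and $\varphi'_q$ their parts of degree $q$ in $b$. By \eqref{alpha},
$\varphi_0=\varphi'_0=0$ and
\[
\varphi_1=-\tfrac1{2m}\ad(c)^{2m}(b),\qquad \varphi_1'=\lambda\varphi_1 .
\]
The terms $c^ibc^{2m-i}$ of $\varphi_1$ with $i$ odd add up to $Q_m$. The others end in
$bc^{\text{even}}$, so they lie in $I$. Thus $w\varphi_1=wQ_m$ in $W$. Since $2^{2m}$ does
not divide $2m$, we also have $\varphi'_1\in2\Z_{(2)}\langle b,c\rangle$.

Suppose $w\neq1$. Then $w$ has $p+1$ letters $b$, and
$\sigma_{00}(c)=\sigma_{00}(b)=[\varphi',b]$. Words with at least $p+3$ letters $b$ lie in
$W_{p+2}$. Modulo these words, $\sigma w=\sigma_{00}(w)+w\varphi$ equals $w\varphi_1$ plus
the terms in which one $b$ of $w$ is replaced by $[\varphi'_1,b]$. The latter lie in
$2\Lambda_{p+1}+W_{p+2}$.

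Suppose $w=1$. Then $\sigma w\equiv\varphi_1+\varphi_2$ modulo $W_2$, so it suffices to show
that $\varphi_2\in2\Z_{(2)}\langle b,c\rangle$. As the weight is odd,
\[
\varphi_{0\infty}=\varphi_{01}-\varphi_{\infty1}=\varphi-\iota\varphi=2(\varphi_2+\varphi_4+\cdots).
\]
Applying $\sigma_{00}$ to $e_0+2b+e_\infty=0$ gives $2[\varphi',b]=[\varphi_{0\infty},c+b]$.
In degree $2$ in $b$ this reads
\[
[\varphi_2,c]=[\varphi'_1,b]\in2\Z_{(2)}\langle b,c\rangle .
\]
If the claim failed, some $2^\nu\varphi_2$ with $\nu\ge0$ would reduce to a nonzero element
of $\mathbb{F}_2\langle b,c\rangle$ commuting with $c$. Only polynomials in $c$ commute
with $c$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
For $k\ge0$ and $u=\tau_{m_p}\cdots\tau_{m_1}$ with $p\ge0$, Lemma \ref{mult} gives
\[
u\,c^{2k}\in c^{2k}Q_{m_1}\cdots Q_{m_p}+2\Lambda_p+W_{p+1}.
\]
Order the words of the product lexicographically by their exponents of $c$. The least one is
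obtained only by taking $i=1$ in every factor, and it has coefficient $1$. It is $c^{2k}$
if $p=0$, and otherwise
\[
c^{2k+1}bc^{2m_1}\cdots bc^{2m_{p-1}}bc^{2m_p-1}=bc^{2k}\,bc^{2m_1}\cdots bc^{2m_{p-1}}\,bc^{2m_p-1}.
\]
By \eqref{coef}, these least words are exactly the words of $\cB^\sharp$ of rank $p$. So in
each weight, the matrix of their coefficients in the vectors $u\,c^{2k}$ is square and
unitriangular modulo $2$. Hence it is invertible.

A linear relation in $\cB^\sharp$ of weight $n$ is a form $f$ on $W$, supported on these
words, with $f(\Phi)=0$. Suppose $f\ne0$, and let $p$ be the largest rank in its support.
The part of $\Phi$ of rank $0$ is $\sum_k\gamma_kc^{2k}$. Here $\gamma_0=1$, and
$\gamma_k=-\zs(-2k)$ has the nonzero period $-2\sum_{l\geq1}(-1)^ll^{-2k}$. Since
$uW_1\subset W_{p+1}$, equation \eqref{equiv} gives
\[
0=f(u\Phi)=\gamma_k\,f(u\,c^{2k})\qquad\text{whenever }2k+\textstyle\sum_j(2m_j+1)=n .
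\]
The matrix above being invertible, $f$ vanishes in rank $p$, a contradiction.

Thus $\cB^\sharp$ is linearly independent. The tuples $(k;m_1,\dots,m_p)$ also index the
basis $\LL^{2k}u^\vee$ of $\cH(\Z)$, with the same weights. So $\cB^\sharp$ is a basis.
\end{proof}

\section{Galois descents}

\subsection{The generators}

Let $T=\xi^{-1}E$. Let $S=\mu_N$ if $N\neq6$, and $S=\{1,\xi,\xi^{-1}\}$ if $N=6$.

\begin{lemm}\label{depthone}
In each weight $r\in X$, the $\alpha_\eta$ with $\eta\in T$ form a basis of
$(\fu_r^{ab})^\vee$. In this basis, $\alpha_\theta$ has coordinates in $\Z_{(P)}$ for
$\theta\in S$, and in $P\Z_{(P)}$ for $\theta\in E$.
\end{lemm}

\begin{proof}
We use \eqref{distr}. For primitive $\theta$, the form $\alpha_\theta$ is $\pm\alpha_\eta$
for some $\eta\in T$.

If $N$ is a power of $P$, the relation with $d=P$ gives integrality for all $\theta\neq1$,
by descending induction on the order of $\theta$. Next, $\alpha_1=0$ if $r=1$, and otherwise
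$(1-P^{r-1})\alpha_1=P^{r-1}\sum_{\theta\in\mu_P\setminus1}\alpha_\theta$. If $N=8$, then
$\alpha_{-1}=2^{r-1}(1+(-1)^{r-1})\alpha_{\xi^2}$, an even multiple of $\alpha_{\xi^2}$.

If $N=6$, then $r\geq2$, and the relations with $d=2,3,6$ give
\[
(2^{r-1}-1)(3^{r-1}-1)\,\alpha_1=6^{r-1}(\alpha_\xi+\alpha_{\xi^{-1}}).
\]
The power $3^{r-1}$ does not divide $2^{r-1}-1$, so $\alpha_1\in3\Z_{(3)}\alpha_\xi$. The
relations with $d=2$ express $\alpha_{-1}$ and $\alpha_{\xi^{\pm2}}$ as rational multiples
of $\alpha_\xi$.

In all cases the $\alpha_\eta$ with $\eta\in T$ span a space of dimension $|T|$, so they are
a basis.
\end{proof}

For $N=6$ and $r=1$, \eqref{distr} gives $\alpha_\theta=0$ for $\theta\in S$. By
\eqref{ihara} and \eqref{alpha}, weight $1$ then acts trivially on the quotients of $A$ that
keep only $e_0,e_1,e_{\xi}$, or only $e_0,e_1,e_{\xi^{-1}}$. So our MMZV do lie in
$\cH(\cO_6)$, by \eqref{zero}, and the Lie algebra of $\MT(\cO_6)$ acts on these quotients.

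For $r\in X$ and $\epsilon\in E$, choose generators $\sigma_r^\epsilon$ of weight $r$ with
$\alpha_{\xi^{-1}}(\sigma_r^\epsilon)=1$. If $N=8$, require also
\[
\alpha_{-\xi^{-1}}(\sigma_r^{+})=0,\qquad \alpha_{-\xi^{-1}}(\sigma_r^{-})=-1 .
\]
The kernel of $\fu_r^{ab}\to\fu_r'^{ab}$ is everything if $r\notin X'$. If $r\in X'$, it is
zero for $N\ne8$. For $N=8$ it is the line of $\sigma_r^-$, because the extensions coming
from $\cO_4[1/2]$ are spanned by
$\alpha_{\xi^{-2}}=2^{r-1}(\alpha_{\xi^{-1}}+\alpha_{-\xi^{-1}})$. So, lifting as in \S2.1,
\[
\sigma_r^\epsilon\text{ is marked exactly when }r\notin X'\text{ or }\epsilon=-1 .
\]

To each pair $(x,\epsilon)\in X^p\times E^p$ attach a monomial and a word:
\[
u(x,\epsilon)=\sigma_{x_p}^{\epsilon_p}\cdots\sigma_{x_1}^{\epsilon_1},\qquad
w(x,\epsilon)=e_{\eta_1}e_0^{x_1-1}\cdots e_{\eta_p}e_0^{x_p-1},\qquad
\eta_j=\epsilon_j\cdots\epsilon_p\,\xi^{-1}\in T .
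\]
Write $\langle\,\cdot\mid w\rangle$ for the coefficient of $w$. Up to sign, the
$\langle\Phi\mid w(x,\epsilon)\rangle$ are the elements of $\cB$ with $s=0$. The level of
such an element is the number of marked letters of $u(x,\epsilon)$.

\subsection{The matrix}

\begin{prop}\label{matrix}
Let $w$ be the word of an MMZV of depth $p$, and $u$ a monomial of length $p$. Then
$\langle u\cdot1\mid w\rangle\in\Z_{(P)}$. Moreover, the square matrix
\[
\big(\langle u(x',\epsilon')\cdot1\mid w(x,\epsilon)\rangle\big),
\]
indexed by the pairs of weight $n$, length $p$ and level at least $i$, is invertible over
$\Z_{(P)}$.
\end{prop}

\begin{proof}
By \eqref{ihara} and \eqref{alpha}, a generator $\sigma$ of weight $r$ acts on the
depth-graded of $A$ by
\begin{equation}\label{graded}
v\longmapsto\partial v+v\sum_\eta\alpha_\eta(\sigma)\ad(e_0)^{r-1}(e_\eta),\qquad
\partial e_\eta=\sum_\theta\alpha_\theta(\sigma)\big[\ad(e_0)^{r-1}(e_{\eta\theta}),e_\eta\big],
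\end{equation}
where $\partial$ is a derivation killing $e_0$. To compute the coefficient of $w$, we may
set to zero any $e_\eta$ absent from $w$. Only the $\alpha_\theta$ with $\theta\in S$ then
remain, and Lemma \ref{depthone} gives the integrality.

Now keep only $e_0$ and the $e_\eta$ with $\eta\in T$. If $\eta$ and $\eta\theta$ lie in
$T$, then $\theta\in E$. So $\partial\equiv0$ modulo $P$, by Lemma \ref{depthone}. In depth
$p$ this leaves
\begin{equation}\label{product}
u(x',\epsilon')\cdot1\equiv\prod_{j=1}^p\ \sum_{\eta\in T}
\alpha_\eta\big(\sigma_{x'_j}^{\epsilon'_j}\big)\,\ad(e_0)^{x'_j-1}(e_\eta)\pmod P,
\end{equation}
with the factors ordered from left to right. We have
$\ad(e_0)^{r-1}(e_\eta)\in\pm e_\eta e_0^{r-1}+e_0A$. If a word $w(x,\epsilon)$ uses a term
of $e_0A$ for the first time in the factor $j+1$, then $j\ge1$, $x_j>x'_j$, and the earlier
exponents agree. So, modulo $P$, the matrix is block triangular for the lexicographic order
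on $x$. The diagonal block $x'=x$ has the entries
\[
\pm\prod_j\alpha_{\eta_j}\big(\sigma_{x_j}^{\epsilon'_j}\big).
\]
If $N\neq8$, this block is $(\pm1)$ and the proof is complete.

Let $N=8$, and work over $\mathbb{F}_2$. Encode a column $\epsilon$ in two ways: $t_j=1$
exactly when $\epsilon_j=1$, and $y_j=1$ exactly when $\epsilon_j\cdots\epsilon_p=1$. Then
$t_j=y_j+y_{j+1}+1$, with $y_{p+1}=1$. The row $\epsilon'$ is the function
$\prod_{\epsilon'_j=1}y_j$. Put $K=\{j:x_j\in X'\}$. A pair has level at least $i$ exactly
when at most $p-i$ of its signs indexed by $K$ equal $1$.

A nontrivial combination of rows is therefore a nonzero multilinear polynomial $f(y)$, of
degree at most $p-i$ in the variables $(y_j)_{j\in K}$. Fix the other $y_j$ so that $f$
stays nonzero. On the resulting affine space the $(t_j)_{j\in K}$ are affine coordinates,
since the change of variables is unitriangular. Write $f$ as a multilinear polynomial in
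them; its degree is still at most $p-i$. Take a monomial of $f$ of least degree, set its
variables to $1$, and set the others to $0$. This point is a column of level at least $i$,
and $f$ equals $1$ there. Hence the rows of the block are independent.
\end{proof}

\subsection{Proof of Theorem B}

Let $C_p\subset\cH$ be the $R$-span of the $u^\vee$ with $u$ of length at most $p$. Let $w$
be the word of an MMZV of depth $p$ and weight $n$. Generators raise the depth, and $\Phi$
is $1$ in depth $0$. So by \eqref{equiv}, $\langle\Phi\mid w\rangle\cdot u$ vanishes if $u$
has length greater than $p$, and equals $\langle u\cdot1\mid w\rangle$ if $u$ has length
$p$. By \eqref{dual}, this means that
\begin{equation}\label{expand}
\langle\Phi\mid w\rangle\in\sum_{u}\langle u\cdot1\mid w\rangle\,u^\vee+C_{p-1},
\end{equation}
where $u$ runs over the monomials of length $p$ and weight $n$. In particular
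$\cF^{\fD}_p\cH\subset C_p$.

\smallskip
(i) By \eqref{level}, passing to $\cH^{\ge i}$ deletes the $u^\vee$ with fewer than $i$
marked letters. Take the elements of $\cB$ with $s=0$, depth at most $p$ and level at least
$i$. By \eqref{expand}, their matrix in the remaining $u^\vee$ of length at most $p$ is
block triangular for the length. Up to sign, its diagonal blocks are the matrices of
Proposition \ref{matrix}. So these elements form an $R$-basis of the image of $C_p$ in
$\cH^{\geq i}$. For $i=0$ this shows $C_p=\cF^{\fD}_p\cH$, and (i) follows for all $i$.

\smallskip
(ii) The coefficients in \eqref{expand} lie in $\Z_{(P)}$. So do the entries of the inverse
of the matrix in Proposition \ref{matrix}.

\smallskip
(iii) The space $\gr^{\fD}_p\cH^{\ge i}$ is $R$-free on the $u^\vee$ of length $p$ with at
least $i$ marked letters. By \eqref{dual}, the map removes the first letter of $u$ and
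records it. This is a bijection on bases.

\smallskip
(iv) By (i), $\langle\cB_{n,\cdot,\ge i+1}\rangle_\Q$ is a complement of $\cF_i\cH_n$, which
gives the splitting. Also by (i), $-cl(Z)$ must be the expansion of the image of $Z$ in the
basis $\cB_{n,\le p,\ge i+1}$ of $\cF^{\fD}_p\cH_n^{\ge i+1}$. The map $Z\mapsto Z+cl(Z)$ is
the projection onto $\cF_i\cH_n$ along that complement. It is bijective on
$\langle\cB_{n,\cdot,\le i}\rangle_\Q$, because $\cB_n$ is a basis of $\cH_n$. The same
argument in $\cH_n^{\ge i}$, with the basis
$\cB_{n,\cdot,i}\sqcup\cB_{n,\cdot,\ge i+1}$, gives the basis of
$\cF_i\cH_n/\cF_{i-1}\cH_n$. \qed

\medskip\noindent\textsc{Remark:} For $i=0$, part (i) says that the MMZV span $\cH(\cO)$
over $R$. By \eqref{zero}, part (iv) gives a basis of $R\cdot\cH(\cO')$, made of the
elements of level $0$ corrected by elements of positive level. If $\cO'\subset\Q$ and $N>2$,
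this space is $\cH(\cO')\oplus\LL\,\cH(\cO')$, and $\cH(\cO')$ is its part fixed by the real
Frobenius.

\end{document}
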